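# Popular Pairs of Matchings: Prices and PPAD-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study marriage markets in which weighted agents on both sides vote over matchings. A set of matchings is *popular* if it loses no vote against a single matching, where every agent judges the set by her best partner in it. Connor et al. [8] find a popular set of three matchings in polynomial time and leave the case of two matchings open. We show that finding a popular pair of matchings is PPAD-complete. Membership follows from a price equilibrium that can be rounded within its support. Hardness holds for strict preferences and four fixed weights, and even if the pair only has to withstand absolute majorities. By the recently announced PCP theorem for PPAD, it persists for a constant supermajority and preference lists of constant length.

## 1 Introduction

*"Two heads are better than one!"*

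This also holds for matchings that have to survive a vote. A matching is *popular* if no other matching wins a head-to-head election against it, where the agents vote according to their partners and indifferent agents abstain. In a marriage market with strict preferences and equal voting power, every stable matching is popular [12]. Once the agents have different weights, or ties in their preferences, a popular matching may fail to exist.

One remedy is to select several matchings and to let every agent judge the selection by her best partner in it. For example, a mentoring program may run two rounds of meetings, where each participant cares about her most valuable meeting. Every further round is costly, so we would like to use as few matchings as possible.

Consider three agents $1,2,3$ of weight three, who all prefer $\mathsf P$ to $\mathsf Q$. The agents $\mathsf P,\mathsf Q$ have weight one and both rank $1\succ 2\succ 3$. No matching is popular:

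- If $\mathsf P$ or $\mathsf Q$ is unmatched, then adding an edge wins the vote.
- Otherwise, move the partner of $\mathsf Q$ to $\mathsf P$ and match the unmatched agent with $\mathsf Q$. Weight at least six supports this change and weight at most five opposes it.

In contrast, the pair $\{1\mathsf P,3\mathsf Q\}$, $\{2\mathsf P,1\mathsf Q\}$ is popular. Only agent $3$ can improve on it, and if she does, then agents $1$ and $2$ are worse off.

Connor et al. [8] showed that a popular pair can be found in polynomial time when only one side of the market votes. When both sides vote, their algorithm needs three matchings. This leaves two questions: does a popular pair always exist, and can we find one efficiently?

**Our contribution.** We determine the complexity of finding a popular pair; see Table 1. Call a pair *$\alpha$-undominated* if no matching is preferred to it by more than an $\alpha$ fraction of the total weight. Every popular pair is $1/2$-undominated.

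1. Our main result is that finding a popular pair, or just a $1/2$-undominated pair, is PPAD-hard. This holds for strict preferences and weights in $\{0,2,4,5\}$ (Theorem 5.7). Thus, unless PPAD is solvable in polynomial time, the three matchings of Connor et al. are optimal for efficient algorithms.
2. Both problems lie in PPAD for arbitrary weights and ties (Theorem 4.1). In particular, they always have a solution, so the gap between two and three matchings is purely computational.
3. For some constant $\eta>0$, finding a $(1/2+\eta)$-undominated pair is PPAD-hard, even for preference lists of constant length (Theorem 5.9). This result, and no other, relies on the preprint [19].

| Task | One side votes | Both sides vote |
|---|---|---|
| popular set of three matchings | polynomial [8] | polynomial [8] |
| popular pair | polynomial [8] | **PPAD-complete** (Thms. 4.1, 5.7) |
| $1/2$-undominated pair | polynomial [8] | **PPAD-complete** (Thms. 4.1, 5.7) |
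| $(1/2+\eta)$-undominated pair | polynomial [8] | **PPAD-complete**, given [19] (Thm. 5.9) |
| $3/4$-undominated pair | polynomial [8] | polynomial (Obs. 4.2) |

*Table 1: Complexity for weighted agents in bipartite graphs. Our main results are in bold.*

**Related work.** Popularity was introduced by Gärdenfors [12], and Abraham et al. [1] studied it algorithmically for one-sided preferences. In marriage markets, deciding whether a popular matching exists is NP-hard with ties [4] and with weighted voters [13].

Kavitha, Mestre, and Nasre [18] showed that popular *mixed* matchings exist and can be computed by linear programming. Huang and Kavitha [14] proved that the corresponding polytope is half-integral for unweighted agents with strict preferences, and that this fails with ties.

Elkind, Lang, and Saffidine [9] introduced Condorcet winning sets in general elections. With strict rankings over the candidates, six [5] and even five [21] candidates suffice. These bounds do not apply to popular sets of matchings, because the agents are indifferent between many matchings.

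Closest to our work are Connor et al. [8] and Kavitha, Matuschke, and Schmidt-Kraepelin [17]. The latter showed that for unweighted one-sided preferences every Pareto-optimal pair is popular. Both papers leave open whether two or three matchings are needed in the roommates setting. Our hardness results apply to that setting, but we do not resolve existence there.

## 2 Preliminaries

We write $[z]=\{1,\dots,z\}$ and $(z)_+=\max(z,0)$.

**Instances.** An instance consists of a bipartite graph $G=(V,E)$ on $n$ *agents*, a *left* and a *right* side, and a non-negative integer weight $w_v$ for each agent. We assume $E\neq\emptyset$. Let $W=\sum_v w_v$ and $w_{\max}=\max_v w_v$.

The *options* of an agent $v$ are her neighbors and the symbol $\bot$, which stands for being unmatched. She has a weak order $\succeq_v$ on her options in which $\bot$ is strictly last. Her preferences are *strict* if no two options are tied. For a matching $N$, let $N(v)$ be the option that $v$ receives.

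A *pair* $H=(M_1,M_2)$ consists of two matchings, which may be equal. Let $H(v)$ be a most preferred option of $v$ among $M_1(v)$ and $M_2(v)$.

**Definition 2.1 (Votes, popularity, undominated pairs).** For an option $u$ of $v$, let $\mathrm{vote}_v(u,H)$ be $1$, $0$, or $-1$ if $u\succ_v H(v)$, $u\sim_v H(v)$, or $u\prec_v H(v)$, respectively. For a matching $N$, let
$$\mathrm{gain}_H(N)=\sum_{v:\,N(v)\succ_v H(v)}w_v .$$
The pair $H$ is

- *popular* if $\sum_v w_v\,\mathrm{vote}_v(N(v),H)\le 0$ for every matching $N$;
- *$\alpha$-undominated* if $\mathrm{gain}_H(N)\le \alpha W$ for every matching $N$. $\diamond$

Against a popular pair, the supporters of $N$ weigh no more than its opponents. Hence every popular pair is $1/2$-undominated.

### 2.1 Computational problems

We consider two search problems, where $\alpha\ge 1/2$ is fixed.

> **Popular Pair**
> *Input:* An instance $(G,\succeq,w)$.
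> *Task:* Find a popular pair.

> **$\alpha$-Undominated Pair**
> *Input:* An instance $(G,\succeq,w)$.
> *Task:* Find an $\alpha$-undominated pair.

We use the following two known results.

**Proposition 2.2 (Egerváry; see [20, Theorem 17.1]).** Let $g$ assign non-negative integers to the edges of a bipartite graph. The maximum $g$-weight of a matching equals the minimum of $\sum_v y_v$ over all $y\colon V\to\mathbb Z_{\ge0}$ with $y_u+y_v\ge g(uv)$ for every edge $uv$.

**Proposition 2.3 (Etessami and Yannakakis [10, Proposition 2.2]).** Suppose that each input specifies a rational box and a map $\Phi$ from the box to itself. Suppose that $\Phi$ is computable in polynomial time on rational points and has a Lipschitz constant of polynomial bit length. Then, given a rational $\theta>0$, finding $t$ with $\|\Phi(t)-t\|_\infty\le\theta$ is in PPAD.

## 3 Structural properties

In this section we certify popularity by prices. The certificate is a variant of the dual witnesses for popular matchings [18]. What makes it work for pairs is that every agent selects two options by different rules: one by price alone, and one by preference within a spending limit.

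**Definition 3.1 (Prices and selections).** A *price system* gives each option $u$ of each agent $v$ a real price $p_v(u)$, such that $p_v(\bot)=0$ and $p_v(u)=-p_u(v)$ for every edge $uv$. Let $m_v\le 0$ be the lowest price among the options of $v$.

Fix $\varepsilon\ge0$. An option $b$ is *cheap* for $v$ if $p_v(b)\le m_v+\varepsilon$. An option $a$ is *premium* for $v$ if

- (P1) $p_v(a)\le m_v+2w_v+\varepsilon$;
- (P2) $p_v(u)\ge m_v+2w_v$ for all $u\succ_v a$; and
- (P3) $p_v(u)\ge p_v(a)-\varepsilon$ for all $u\sim_v a$.

A *selection* gives each agent $v$ a premium option $a_v$ and a cheap option $b_v$. It is *balanced* if, for every edge $uv$, agent $u$ occurs in $(a_v,b_v)$ exactly as often as $v$ occurs in $(a_u,b_u)$. $\diamond$

**Example 3.2.** In the instance from the introduction, let $\varepsilon=0$, and let agents $1,2,3$ each face price $6$ for $\mathsf P$ and price $0$ for $\mathsf Q$. Give $1,2,3,\mathsf P,\mathsf Q$ the options $(\mathsf P,\mathsf Q)$, $(\mathsf P,\bot)$, $(\mathsf Q,\bot)$, $(1,2)$, $(1,3)$, respectively. This is a balanced selection, and its edges form the popular pair described there.

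**Lemma 3.3.** From a balanced selection with $\varepsilon<1/n$ we can compute a popular pair in polynomial time.

*Proof.* Take each edge $uv$ as often as $u$ occurs in $(a_v,b_v)$. This gives a bipartite multigraph of maximum degree at most two. It consists of paths and even cycles, so it splits into two matchings. Let $H$ be this pair. Then $H(v)\succeq_v a_v$ for every $v$.

Let $\bar p_v=(p_v(a_v)+p_v(b_v))/2$. The two prices of an edge cancel and the selection is balanced, so $\sum_v\bar p_v=0$. By (P1) and the cheapness of $b_v$, we have $\bar p_v\le m_v+w_v+\varepsilon$.

We claim that every option $u$ of $v$ satisfies
$$w_v\,\mathrm{vote}_v(u,H)\le p_v(u)-\bar p_v+\varepsilon. \tag{1}$$
There are three cases.

- If $u\succ_v a_v$, then the right-hand side is at least $w_v$ by (P2).
- If $u\sim_v a_v$, then the vote is at most $0$. We have $p_v(u)\ge p_v(a_v)-\varepsilon$ by (P3), and $p_v(u)\ge m_v\ge p_v(b_v)-\varepsilon$. So the right-hand side is at least $0$.
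- If $u\prec_v a_v$, then the vote is $-1$. Since $p_v(u)\ge m_v$, the right-hand side is at least $-w_v$.

Now let $N$ be a matching. Since $\sum_v p_v(N(v))=0$, summing (1) gives
$$\sum_v w_v\,\mathrm{vote}_v(N(v),H)\le n\varepsilon<1.$$
The left-hand side is an integer, so it is at most $0$. ∎

A fixed point argument will only give fractional demands. A *fractional selection* gives each agent $v$ a probability distribution $\xi_v^+$ on her premium options and a probability distribution $\xi^-_v$ on her cheap options. The *excess* of an edge $e=uv$, with $u$ on the left, is
$$z_e=\xi_u^+(v)+\xi_u^-(v)-\xi_v^+(u)-\xi_v^-(u).$$

Being premium or cheap restricts only the support of these distributions, so we may round within the support. The same principle shows that ordinally stable fractional matchings decompose into stable matchings [2, 6].

**Lemma 3.4.** From a fractional selection with $\sum_e|z_e|<1$ we can compute a balanced selection in polynomial time.

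*Proof.* Consider the following linear program. It has a non-negative variable for each positive entry of the given distributions, and two non-negative slack variables $s_e,s'_e$ for each edge. The variables of each distribution must sum to one. The excess of each edge $e$ must equal $s_e-s'_e$. The objective is to minimize $\sum_e(s_e+s'_e)$.

Negate the rows that belong to the distributions of left agents. Then every column has at most one entry $1$, at most one entry $-1$, and no other non-zero entry. So the matrix is totally unimodular, and we can compute an integral optimal solution in polynomial time.

The optimum is less than one by assumption, and it is an integer. Hence all slack variables vanish, and the solution is a balanced selection. ∎

## 4 Algorithmic results

We now find suitable prices by a fixed point argument. As in pseudo-markets [15], the prices are only a device, and no money changes hands. Equilibria with ordinal demands are also used by Song, Nguyen, and Lin [21] for general elections.

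**Theorem 4.1.** Every instance has a popular pair, and Popular Pair is in PPAD. The same holds for $\alpha$-Undominated Pair for every $\alpha\ge1/2$.

*Proof.* It suffices to treat Popular Pair. Let
$$\varepsilon=\frac1{2n},\qquad D=2w_{\max}+2,\qquad L=\frac{Dn}{\varepsilon}.$$
A point $t\in[-D,D]^E$ defines a price system: for $e=uv$ with $u$ on the left, let $p_u(v)=t_e$ and $p_v(u)=-t_e$.

Let $r_v(u)\le n-1$ be the number of options that $v$ ranks strictly below $u$. Define two costs on the options of $v$:
$$c_v^-(u)=p_v(u),\qquad c_v^+(u)=p_v(u)+L\,(p_v(u)-m_v-2w_v)_+-D\,r_v(u).$$

**Claim 1.** If $c_v^+(a)\le\min c_v^++\varepsilon$, then $a$ is premium for $v$.

*Proof of Claim 1.* An option of price $m_v$ has $c^+_v$-cost at most $m_v$. Comparing $a$ with it gives
$$L\,(p_v(a)-m_v-2w_v)_+\le D(n-1)+\varepsilon\le Dn,$$
which proves (P1).

If $u\succ_v a$ and $p_v(u)<m_v+2w_v$, then
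$$c_v^+(u)\le m_v+2w_v-D(r_v(a)+1)\le c_v^+(a)-2.$$
This contradicts the choice of $a$ and proves (P2).

If $u\sim_v a$ and $p_v(u)<p_v(a)-\varepsilon$, then $c_v^+(u)<c_v^+(a)-\varepsilon$. This contradiction proves (P3). $\diamond$

For each sign, let $\xi_v^\pm$ be the distribution that is proportional to
$$u\mapsto\big(\varepsilon+\min c_v^\pm-c_v^\pm(u)\big)_+ .$$
By Claim 1, these distributions form a fractional selection. Let $z_e(t)$ be its excesses, and let $\Phi(t)_e$ be the point of $[-D,D]$ nearest to $t_e+z_e(t)$.

The costs are $(1+2L)$-Lipschitz in $t$, and every normalizing sum is at least $\varepsilon$. So $\Phi$ has a Lipschitz constant that is polynomial in $n$ and $L$. It is also computable in polynomial time. By Proposition 2.3, finding $t$ with $\|\Phi(t)-t\|_\infty\le\theta$, where $\theta=1/(2|E|)$, is in PPAD.

We claim that such a point satisfies $|z_e(t)|\le\theta$ for every edge $e=uv$, with $u$ on the left. Suppose that $z_e(t)>\theta$. Then $\Phi(t)_e=D$, and so
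$$p_u(v)\ge D-\theta>m_u+2w_u+\varepsilon.$$
Thus $v$ is neither cheap nor premium for $u$. This gives $z_e(t)\le0$, a contradiction. The case $z_e(t)<-\theta$ is symmetric.

Hence $\sum_e|z_e(t)|\le1/2$. Lemmas 3.4 and 3.3 now turn $t$ into a popular pair in polynomial time. ∎

A weaker guarantee is easy to achieve.

**Observation 4.2.** $3/4$-Undominated Pair is solvable in polynomial time.

*Proof.* Let $W'\ge W/2$ be the weight of the heavier side. Use the one-sided algorithm of [8] to compute a pair $H$ that is popular when only this side votes. Every matching $N$ then has $\mathrm{gain}_H(N)\le W'/2+(W-W')\le3W/4$. ∎

## 5 Hardness results

We first describe the source problem and our gadget. We then prove hardness for the threshold $1/2$, and finally for a larger constant threshold.

**Sum circuits.** A *sum circuit* has a variable $x_i\in[0,1]$ for each node $i$. A *literal* is a term $x_i$ or $1-x_i$. Each node $j$ has a *gate*
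$$x_j=\min(1,\Sigma_j),$$
where $\Sigma_j$ is a sum of at most two literals. Under an assignment, the *error* of this gate is $|x_j-\min(1,\Sigma_j)|$. The *total error* is the sum of the errors of all gates.

Generalized circuits with only addition and complement gates are sum circuits, so the following holds.

**Proposition 5.1 (Filos-Ratsikas et al. [11]).** There is a constant $\varepsilon_0>0$ such that, given a sum circuit, it is PPAD-hard to find an assignment under which every gate has error at most $\varepsilon_0$.

A sum circuit is *simple* if it has two properties. First, each of the literals $x_i$ and $1-x_i$ occurs at most once among all the sums $\Sigma_j$. Second, the nodes are split into two sides, and every gate uses only literals from the other side.

**Lemma 5.2.** Consider a sum circuit with $m_0$ nodes in which each variable occurs at most $d\ge1$ times in the sums. In polynomial time we can build a simple sum circuit with at most $7m_0$ nodes, such that every assignment of total error $\rho$ for it yields an assignment of total error at most $d\rho$ for the original circuit.

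*Proof.* Let $g$ be a node whose variable occurs $d_g$ times. Replace it by a node $g_0$ and a chain of nodes $g_l,g'_l,g''_l$ for $l\in[d_g]$, with gates
$$x_{g'_l}=x_{g_{l-1}},\qquad x_{g''_l}=1-x_{g_{l-1}},\qquad x_{g_l}=x_{g'_l}.$$
Node $g_0$ inherits the gate of $g$. In all inherited gates, substitute $1-x_{g''_l}$ for the $l$-th occurrence of $x_g$. With the primed nodes on one side and the unprimed nodes on the other, the new circuit is simple.

Given an assignment for it, let $x_g=x_{g_0}$. Then $|1-x_{g''_l}-x_g|$ is at most the total error in the chain of $g$. This error affects at most $d$ occurrences, so the original circuit has total error at most $d\rho$. ∎

**The gadget.** We group the agents into large classes and represent the value of a variable by a fraction of a class.

**Construction 1.** Take a simple sum circuit with $m$ nodes and an even integer $K\ge2$. The *gadget* of node $i$ has eleven classes:

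- four *active* classes $A_i,Z_i,Y_i^+,Y_i^-$ with $K$ agents each;
- three classes $B_i,C_i^+,C_i^-$ with $K/2$ agents of weight zero each;
- for each of the four active classes $T$, a *reservoir* $R(T)$ with $K$ agents of weight zero.

The weights and *lists* of the active classes are as follows.

| Class | Weight | List |
|---|---|---|
| $A_i$ | $5$ | $B_i,\ C_i^+,\ R(A_i)$ |
| $Z_i$ | $4$ | $B_i,\ C_i^-,\ R(Z_i)$ |
| $Y_i^+$ | $2$ | $C_i^+,\ A_j,\ R(Y_i^+)$ |
| $Y_i^-$ | $2$ | $C_i^-,\ A_{j'},\ R(Y_i^-)$ |

Here $j$ and $j'$ are the nodes whose gates use the literals $x_i$ and $1-x_i$, respectively. If a literal is unused, then the corresponding entry is omitted.

An agent of an active class is adjacent to all agents of the classes on its list. There are no other edges.

Fix a linear order within every class. An active agent ranks the agents of her listed classes first by the order of the list, and then by the order within the class. She ranks all her other neighbors below them, in any strict order. Agents of weight zero have arbitrary strict preferences. $\diamond$

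The graph is bipartite: put the active classes of gadget $i$ on the side of node $i$, and its other classes on the opposite side. We have $n=19mK/2$ and $W=13mK$. Note that no two classes list each other, and that the only active classes that are listed are the classes $A_i$.

The intended behavior is as follows. A fraction $x_i$ of $A_i$ is taken by agents of weight two. This lowers the "budget" of these members of $A_i$ from five to three, so they lose the competition for $B_i$ against $Z_i$. The losers from $A_i$ and $Z_i$ displace fractions $x_i$ of $Y_i^+$ and $1-x_i$ of $Y_i^-$, which move on to the next gadgets.

We show that every nearly $1/2$-undominated pair behaves in this way.

**Budgets.** Fix $\gamma\ge0$ and a pair $H$ with $\mathrm{gain}_H(N)\le W/2+\gamma$ for all matchings $N$.

Give each edge the total weight of those endpoints who prefer it to $H$. The weight of a matching $N$ is then $\mathrm{gain}_H(N)$. By Proposition 2.2, there is $y\colon V\to\mathbb Z_{\ge0}$ with
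$$2\sum_v y_v\le W+2\gamma, \tag{2}$$
$$y_u+y_v\ge w_u\quad\text{whenever } v\succ_u H(u). \tag{3}$$
The *budget* of an active agent $u$ is $w_u-y_u$.

We distinguish three kinds of active agents. Agent $u$ is

- *idle* if $H(u)$ does not belong to a class on her list;
- *stranded* if she is not idle but $H(u)$ is idle;
- a *buyer* otherwise. In this case we say that $u$ *buys* $H(u)$.

The reservoir $R(T)$ has $K$ agents and is adjacent only to $T$. So we can *reserve* for each idle $u\in T$ a separate agent $r(u)\in R(T)$ whom nobody buys.

Let $f(v)=0$ if $v$ is idle or reserved. For every other agent $v$, let
$$f(v)=2-\mathbf 1[v\text{ is a buyer}]-|\{u: u\text{ buys }v\}|.$$
The subtracted terms count distinct edges of $M_1\cup M_2$ at $v$, so $f(v)\ge0$. By the definition of $f$,
$$2\sum_v y_v=\sum_{u\text{ idle}}2(y_u+y_{r(u)})+\sum_{u\text{ buyer}}(y_u+y_{H(u)})+\sum_v f(v)y_v. \tag{4}$$

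Next, we promote the buyers within each class, as in the usual examples without a popular matching [1]. Let $u_1,\dots,u_q$ be the buyers who buy in a class $X$, sorted by the position of $H(u_l)$ in $X$. No agent is bought more than twice. Hence $u_l$ prefers $H(u_{l-2})$ to $H(u_l)$ for $l\ge3$, and (3) shows that
$$\sigma(u_l)=y_{u_l}+y_{H(u_{l-2})}-w_{u_l}$$
is a non-negative integer. Define the *defect* of $X$ as
$$\Delta_X=2+|\{\text{idle agents of }X\}|+\sum_{v\in X}f(v)y_v+\sum_{l=3}^q\sigma(u_l).$$

**Lemma 5.3.** $\sum_X\Delta_X\le2\gamma+132m$.

*Proof.* We bound the first two sums on the right of (4) from below.

An idle agent $u$ prefers $r(u)$ to $H(u)$, so $2(y_u+y_{r(u)})\ge2w_u$ by (3). If $u$ lies in some $A_i$, then $w_u=5$, and $u$ is the best partner of at most two stranded agents, each of weight two. Otherwise $w_u\ge2$, and $u$ is the best partner of no stranded agent. In both cases, $2w_u$ exceeds the total weight of $u$ and her stranded agents by at least one.

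For the buyers $u_1,\dots,u_q$ who buy in a class $X$, we have
$$\sum_{l=1}^q(y_{u_l}+y_{H(u_l)})\ \ge\ \sum_{l=3}^q\big(w_{u_l}+\sigma(u_l)\big)\ \ge\ \sum_{l=1}^q w_{u_l}-10+\sum_{l=3}^q\sigma(u_l).$$

Every agent of positive weight is idle, stranded, or a buyer. So (4) gives
$$2\sum_vy_v\ge W+\sum_X(\Delta_X-12).$$
There are $11m$ classes, and the statement follows from (2). ∎

Call a buyer *typical* if her budget is

- $4$, if she lies in some $Z_i$;
- $2$, if she lies in some $Y_i^\pm$;
- $3$, if she lies in some $A_i$ and somebody buys her;
- $5$, if she lies in some $A_i$ and nobody buys her.

All other active agents are *atypical*. Let $\Delta_i$ be the sum of the defects of the classes in gadget $i$. Two nodes are *neighbors* if the gate of one uses a literal of the other. Every node has at most four neighbors.

From here until the end of the proof of Lemma 5.6, the constants hidden in $O(\cdot)$ are absolute.

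**Lemma 5.4.** The number of atypical agents in gadget $i$ is $O(\Delta_i+\sum_{i'}\Delta_{i'})$, where $i'$ ranges over the neighbors of $i$.

*Proof.* Gadget $i$ has at most $\Delta_i$ idle agents. It has at most twice as many stranded agents as the neighboring gadgets have idle agents.

A buyer $u$ whom nobody buys has $f(u)=1$, and she is typical if $y_u=0$. So at most $\Delta_i$ such buyers in gadget $i$ are atypical.

The remaining agents are the members of $A_i$ who are bought. They are not idle, so each of them is a buyer and is bought exactly once. Let $u_1,\dots,u_q$ be the sorted buyers who buy in $A_i$. Let $l\le q-2$. If $\sigma(u_{l+2})=0$ and $y_{u_{l+2}}=0$, then $y_{H(u_l)}=2$, so $H(u_l)$ is typical.

At most $\Delta_{A_i}$ indices $l$ have $l>q-2$ or $\sigma(u_{l+2})>0$. The agents $u_{l+2}$ lie in neighboring gadgets and have $f(u_{l+2})=1$. So at most $\sum_{i'}\Delta_{i'}$ indices have $y_{u_{l+2}}>0$. ∎

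A typical agent *reaches* a class $X$ on her list if she does not buy in an earlier class of the list. She *passes* $X$ if she buys in a later class. The next lemma says that classes are filled in the order of decreasing budgets.

**Lemma 5.5.** Let $X\in\{A_i,B_i,C_i^+,C_i^-\}$, and let $s\ge1$ be an integer. Suppose that $\mu$ typical agents of budget at least $s$ reach $X$, and that $\nu$ of them buy in $X$. Let $\tau$ be the number of atypical agents in the classes that list $X$. Then
$$\min(K,\mu)-\Delta_X-\tau\le\nu\le\min(K,\mu).$$

*Proof.* Each agent of $A_i$ is bought at most once, and each agent of $B_i$ or $C_i^\pm$ at most twice. So at most $K$ agents buy in $X$, which gives the upper bound.

The lower bound is clear if $\nu=\mu$. Otherwise, an agent of budget at least $s$ passes $X$. She prefers every agent of $X$ to her best partner, so (3) gives $y_v\ge s\ge1$ for all $v\in X$.

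Let $u_1,\dots,u_q$ be the sorted buyers who buy in $X$. If $X\ne A_i$, then $K-q=\sum_{v\in X}f(v)$. If $X=A_i$, then $K-q$ is this sum plus the number of idle agents of $X$.

Moreover, if $l\ge3$ and $u_l$ has budget less than $s$, then $\sigma(u_l)\ge1$. By the definition of $\Delta_X$, at least $K-\Delta_X$ buyers of budget at least $s$ therefore buy in $X$. At most $\tau$ of them are atypical. ∎

We can now read off an assignment. Let $x_i$ be the fraction of the agents of $A_i$ who are bought. These values depend only on $H$ and are computable in polynomial time.

**Lemma 5.6.** There is an absolute constant $c_0$ such that this assignment has total error at most $c_0(\gamma+m)/K$.

*Proof.* Fix a node $j$. Let $\Gamma_j$ be the sum of $\Delta_i$ over all nodes $i$ at distance at most two from $j$. The *mass* of a set of agents is its size divided by $K$. We write $\approx$ for equality up to $O(\Gamma_j/K)$, and we count only typical agents.

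Let $i$ be a node with a literal in $\Sigma_j$. By Lemma 5.4, the atypical agents of gadget $i$ have mass $\approx0$. We apply Lemma 5.5 to four classes in turn.

*The class $B_i$.* The agents who reach it have budgets $5$, $4$, and $3$, with masses $\approx1-x_i$, $\approx1$, and $\approx x_i$, respectively. For $s=5,4,3$, the agents of budget at least $s$ who buy in $B_i$ thus have masses $\approx1-x_i$, $\approx1$, and $\approx1$. Taking differences, mass $\approx1-x_i$ of $A_i$ and mass $\approx x_i$ of $Z_i$ buy in $B_i$. So mass $\approx x_i$ of $A_i$ and mass $\approx1-x_i$ of $Z_i$ pass $B_i$.

*The class $C_i^+$.* It is reached by mass $\approx x_i$ of $A_i$, with budgets at least $3$, and by mass $\approx1$ of $Y_i^+$, with budget $2$. Using $s=3$ and $s=2$, we see that mass $\approx1-x_i$ of $Y_i^+$ buys in $C_i^+$. So mass $\approx x_i$ of $Y_i^+$ passes it.

*The class $C_i^-$.* It is reached by mass $\approx1-x_i$ of $Z_i$, with budget $4$, and by mass $\approx1$ of $Y_i^-$. In the same way, mass $\approx1-x_i$ of $Y_i^-$ passes it.

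*The class $A_j$.* By the last two steps, applied to each literal of $\Sigma_j$, this class is reached by mass $\approx\Sigma_j$. All these agents have budget $2$, so mass $\approx\min(1,\Sigma_j)$ of them buys in $A_j$. The atypical agents who buy in $A_j$ have mass $\approx0$, and no agent of $A_j$ is bought twice. Hence $x_j\approx\min(1,\Sigma_j)$.

So gate $j$ has error $O(\Gamma_j/K)$. Every node has at most four neighbors, and therefore $\sum_j\Gamma_j=O(\sum_i\Delta_i)$. Lemma 5.3 completes the proof. ∎

**Hardness for popular pairs.** The main result follows by choosing $K$ large.

**Theorem 5.7.** Popular Pair and $1/2$-Undominated Pair are PPAD-complete, even for strict preferences and weights in $\{0,2,4,5\}$. For every fixed $\delta\in(0,1]$, it is PPAD-hard on such instances even to find a pair $H$ with $\mathrm{gain}_H(N)\le W/2+n^{1-\delta}$ for all matchings $N$.

*Proof.* Membership is Theorem 4.1, so it suffices to prove the last statement.

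Take a sum circuit with $m_0$ nodes. Apply Lemma 5.2 with $d=2m_0$ to obtain a simple sum circuit with $m\le7m_0$ nodes. Apply Construction 1 with a polynomially bounded even $K$ that satisfies
$$K^\delta\ge 22c_0\,m\,m_0/\varepsilon_0 .$$

Let $H$ be a pair as in the statement. We have $n\le10mK$, so $\gamma=n^{1-\delta}\le10mK^{1-\delta}$. Lemma 5.6 yields an assignment of total error at most $11c_0m/K^\delta\le\varepsilon_0/(2m_0)$.

By Lemma 5.2, we obtain an assignment of total error at most $\varepsilon_0$ for the original circuit. Finding one is PPAD-hard by Proposition 5.1. ∎

**Remark.** Weight zero is not essential. Multiply all weights by $n$, and then replace each zero by one. A $1/2$-undominated pair for the new weights satisfies $\mathrm{gain}_H(N)\le W/2+1/2$ for the old weights. So both problems remain PPAD-complete for positive, polynomially bounded weights.

**Hardness for a constant supermajority.** Lemma 5.6 bounds the average error of the gates, so it also applies when a constant fraction of the gates may fail.

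A *generalized circuit* [7, 3] has variables in $[0,1]$. Each gate has at most two inputs and one output, and no two gates have the same output. There are arithmetic gates (constants, scaling, copying, truncated sums and differences), brittle comparison gates, and Boolean gates.

We need only one property of these gates. For each fixed $\varepsilon\in(0,1/2)$ there is an integer $\lambda\ge1$ such that every gate has a function $\varphi\colon[0,1]^2\to[0,1]$ with two features:

- $\varphi$ is $\lambda$-Lipschitz in the $\ell_1$-norm;
- the gate is $\varepsilon$-satisfied whenever its output is within $\varepsilon$ of the value of $\varphi$ at its inputs.

For an arithmetic gate, $\varphi$ is its operation. For a comparison or Boolean gate, $\varphi$ interpolates linearly across the inputs on which the gate imposes no condition.

The following statement was conjectured by Babichenko, Papadimitriou, and Rubinstein [3], and a proof is given in the preprint [19].

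**Proposition 5.8 (PCP for PPAD [19]).** There are constants $\varepsilon,\delta>0$ such that, given a generalized circuit, it is PPAD-hard to find an assignment that $\varepsilon$-satisfies all but a $\delta$ fraction of the gates.

**Theorem 5.9.** Assuming Proposition 5.8, there is a constant $\eta>0$ such that $(1/2+\eta)$-Undominated Pair is PPAD-complete. This holds even for strict preference lists of constant length and weights in $\{0,2,4,5\}$.

*Proof.* Membership is Theorem 4.1. For hardness, we may assume $\varepsilon<1/2$, since otherwise the constant assignment $1/2$ satisfies every gate. Take a generalized circuit with $g$ gates. All constants below depend only on $\varepsilon$ and $\delta$.

*Bounding the occurrences.* Call a variable *frequent* if it is an input of more than $4/\delta$ gates. There are at most $\delta g/2$ frequent variables. Delete the gates whose output is frequent. Give the value zero to every variable that is now the output of no gate, and substitute these values into the remaining functions $\varphi$.

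*Simulating a gate.* Sum circuits of constant size compute the following operations:

- $a\oplus b=\min(1,a+b)$ and $a\ominus b=1-((1-a)\oplus b)=(a-b)_+$;
- $\max(a,b)=(a\ominus b)\oplus b$ and $|a-b|=(a\ominus b)\oplus(b\ominus a)$;
- $\min(1,ka)$, for a constant integer $k\ge1$.

Fix an integer $Q\ge2(2\lambda+1)/\varepsilon$. We obtain the constant $1/Q$, and hence its multiples, from the loop
$$\kappa=1-\min(1,(Q-1)\kappa).$$
The difference of its two sides increases in $\kappa$ with slope at least one and vanishes at $1/Q$. So $|\kappa-1/Q|$ is at most a constant times the total error of the loop.

For a remaining gate with function $\varphi$, let $\hat\varphi$ be $\varphi$ rounded down to multiples of $1/Q$, and define
$$\tilde\varphi(a,b)=\max_{a',b'\in\{0,1/Q,\dots,1\}}\Big(\hat\varphi(a',b')\ominus\min\big(1,\lambda(|a-a'|+|b-b'|)\big)\Big).$$
Every term is at most $\varphi(a,b)$, by the Lipschitz property. The term of a nearest grid point is at least $\varphi(a,b)-(2\lambda+1)/Q$. So $\tilde\varphi$ is within $\varepsilon/2$ of $\varphi$.

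Replace the gate by a sum circuit of constant size for $\tilde\varphi$, with its own loop. Apart from the loop, this subcircuit is acyclic, and its gates are Lipschitz. So there is a constant $\rho_0>0$ such that the original gate is $\varepsilon$-satisfied whenever the subcircuit has total error at most $\rho_0$.

*The reduction.* We have built a sum circuit with $O(g)$ nodes in which every variable occurs $O(1)$ times. Apply Lemma 5.2 and Construction 1, so that $m=O(g)$.

A $(1/2+\eta)$-undominated pair has $\gamma=\eta W=13\eta mK$. By Lemmas 5.6 and 5.2, it yields an assignment of total error $O((\eta+1/K)g)$. Choose the constants $\eta$ and $K$ such that this is at most $\rho_0\delta g/2$.

Then at most $\delta g/2$ subcircuits have total error above $\rho_0$. Together with the deleted gates, at most $\delta g$ gates fail. Finally, every agent has $O(K)$ neighbors, which is a constant. ∎

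## 6 Conclusion and outlook

In marriage markets with weighted voters, three matchings suffice for a polynomial-time algorithm, whereas finding a popular pair is PPAD-complete. The hardness does not depend on how abstentions are counted, since it already holds against absolute majorities.

Three questions remain. First, does every weighted roommates instance have a popular pair? Both lemmas of Section 3 use that the graph is bipartite. By Theorem 5.7, a positive answer cannot come with a polynomial-time algorithm unless PPAD is solvable in polynomial time. Second, what is the smallest $\alpha$ for which $\alpha$-Undominated Pair is tractable? Theorem 5.9 and Observation 4.2 leave the range between $1/2+\eta$ and $3/4$. Finally, our reduction uses three distinct positive weights, and we do not know whether fewer suffice.

## References

[1] D. J. Abraham, R. W. Irving, T. Kavitha, K. Mehlhorn. Popular matchings. *SIAM Journal on Computing*, 2007.

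[2] H. Aziz, B. Klaus. Random matching under priorities: stability and no envy concepts. *Social Choice and Welfare*, 2019.

[3] Y. Babichenko, C. Papadimitriou, A. Rubinstein. Can almost everybody be almost happy? *ITCS*, 2016.

[4] P. Biró, R. W. Irving, D. F. Manlove. Popular matchings in the marriage and roommates problems. *CIAC*, 2010.

[5] M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, K. Wang. Six candidates suffice to win a voter majority. *STOC*, 2025.

[6] J. Chen, S. Roy, M. Sorge. Fractional matchings under preferences: stability and optimality. *IJCAI*, 2021.

[7] X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. *Journal of the ACM*, 2009.

[8] F. Connor, L.-R. Langevin, N. Ndiaye, A. Totschnig, R. Vasishta, A. Vetta. The popular dimension of matchings. arXiv:2509.25150, 2025.

[9] E. Elkind, J. Lang, A. Saffidine. Condorcet winning sets. *Social Choice and Welfare*, 2015.

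[10] K. Etessami, M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing*, 2010.

[11] A. Filos-Ratsikas, Y. Giannakopoulos, A. Hollender, P. Lazos, D. Poças. On the complexity of equilibrium computation in first-price auctions. *SIAM Journal on Computing*, 2023. arXiv:2103.03238.

[12] P. Gärdenfors. Match making: assignments based on bilateral preferences. *Behavioral Science*, 1975.

[13] K. Heeger, Á. Cseh. Popular matchings with weighted voters. *Games and Economic Behavior*, 2024.

[14] C.-C. Huang, T. Kavitha. Popularity, mixed matchings, and self-duality. *SODA*, 2017.

[15] A. Hylland, R. Zeckhauser. The efficient allocation of individuals to positions. *Journal of Political Economy*, 1979.

[17] T. Kavitha, J. Matuschke, U. Schmidt-Kraepelin. Condorcet dimension and Pareto optimality for matchings and beyond. arXiv:2602.16289, 2026.

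[18] T. Kavitha, J. Mestre, M. Nasre. Popular mixed matchings. *Theoretical Computer Science*, 2011.

[19] OpenAI. The PCP-for-PPAD conjecture: a quasilinear reduction. Preprint, github.com/openai/math, September 2026.

[20] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

[21] H. Song, T. Nguyen, Y.-S. Lin. A few good choices. *SODA*, 2026. arXiv:2506.22133.
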